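\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ecss}[1]{\ensuremath{#1\text{-}\mathsf{ECSS}}}
\newcommand{\LP}{\mathsf{LP}^*}
\newcommand{\hc}{\widehat c}
\newcommand{\Pc}{\mathcal P}

\title{An Additive-Two Guarantee for $5$-Edge-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-edge connected spanning subgraph problem (\ecss{k}), the input is an undirected
graph with nonnegative edge costs, and one wants a cheapest $k$-edge connected spanning
subgraph. Kumar and Swamy showed that, without exceeding the optimal value of the cut LP,
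one can efficiently reach edge-connectivity $k-2$ for even $k$, and $k-3$ for odd $k$. Fu,
Klein, and Koh recently reached connectivity $2$ for $k=3$. We remove the extra unit of
loss in the next odd case: for $k=5$, we compute a \emph{$3$-edge connected subgraph of
cost at most the LP optimum}, where only $2$-edge connectivity was known. Hence the loss
is at most $2$ for every $k\le 6$, and every fractionally $5$-edge connected vector is a
convex combination of $3$-edge connected subgraphs.

The algorithm solves no LP. It computes a cheapest packing of spanning trees and one
parity correction, extending the method of Fu, Klein, and Koh from a single tree to any
number of trees. Our result does not improve the connectivity guarantee for any $k\neq 5$.
\end{abstract}

\section{Introduction}\label{intro}
Let $G=(V,E)$ be an undirected graph, possibly with parallel edges, and let
$\{c_e\}_{e\in E}$ be nonnegative costs. The \ecss{k} problem asks for a cheapest set
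$H\subseteq E$ such that $(V,H)$ is $k$-edge connected. Each edge may be used only once.
The problem is APX-hard for every $k\ge2$~\cite{Pri}, and the best known approximation
factor is $2$~\cite{KV,Jain}.

A recent line of work asks how much connectivity must be given up if no increase in cost
is allowed. Hershkowitz, Klein, and Zenklusen~\cite{HKZ} obtained connectivity $k-10$, and
Nutov and Cohen~\cite{NC} obtained $k-4$. Kumar and Swamy~\cite{KS}, and independently
Nutov~\cite{Nut}, obtained $k-2$ for even $k$ and $k-3$ for odd $k$. It is conjectured that
$k-1$ is always attainable. For $k=2$, a minimum spanning tree attains it, and Fu, Klein,
and Koh~\cite{FKK} have just proved the case $k=3$. This leaves $k=5$ as the smallest value
at which the known algorithms lose three units.

\subsection{Our results}\label{results}
Like the works above, we compare the cost of our solution with the optimal value $\LP_k$ of
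the following relaxation, which we always assume to be feasible.
\begin{equation}\tag{$k$-ECSSLP}\label{lp}
\min\ \sum_{e\in E}c_ex_e\quad\text{s.t.}\quad
x\bigl(\delta(S)\bigr)\ge k\ \ \forall\,\emptyset\ne S\subsetneq V,\qquad
0\le x_e\le1\ \ \forall e\in E.
\end{equation}
We call a feasible solution \emph{fractionally $k$-edge connected}.

\begin{theorem}[Proved in Section~\ref{alg}]\label{main}
There is a polynomial-time algorithm that returns a $3$-edge connected spanning subgraph
$H$ with $c(H)\le\LP_5$.
\end{theorem}

The table lists the connectivity that can be guaranteed at cost at most $\LP_k$. With
Theorem~\ref{main}, it is at least $k-2$ for all $k\le6$.
\begin{center}
\begin{tabular}{l|ccccc}
$k$ & $3$ & $4$ & $5$ & even, $\ge6$ & odd, $\ge7$\\ \hline
Kumar--Swamy~\cite{KS} & $0$ & $2$ & $2$ & $k-2$ & $k-3$\\
with Fu--Klein--Koh~\cite{FKK} & $2$ & $2$ & $2$ & $k-2$ & $k-3$\\
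with Theorem~\ref{main} & $2$ & $2$ & $\mathbf 3$ & $k-2$ & $k-3$
\end{tabular}
\end{center}

Theorem~\ref{main} is the case $j=2$ of the next statement, and the theorem of~\cite{FKK}
is the case $j=1$. For $j\ge3$, the guarantee of~\cite{KS} is at least as strong.

\begin{theorem}[Proved in Section~\ref{alg}]\label{general}
For every integer $j\ge1$, Algorithm~1 runs in polynomial time and returns a $(j+1)$-edge
connected spanning subgraph $H$ with $c(H)\le\LP_{2j+1}$.
\end{theorem}

We derive two consequences. The first is polyhedral. The second beats the factor $2$ for
\ecss{3}, with no loss in connectivity, when the LP solution has no large coordinate. Both
parallel corollaries that~\cite{FKK} draws for $2$-edge connectivity.

\begin{corollary}[Proved in Section~\ref{cons}]\label{convex}
Every fractionally $5$-edge connected vector is a convex combination of incidence vectors
of $3$-edge connected spanning subgraphs.
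\end{corollary}

\begin{corollary}[Proved in Section~\ref{cons}]\label{three}
Let $x$ be fractionally $3$-edge connected, with $x_e\le\theta<\frac34$ for all $e\in E$.
One can find, in polynomial time, a $3$-edge connected spanning subgraph of cost at most
$\max\bigl\{\frac53,\frac1{3-4\theta}\bigr\}\cdot c(x)$. This factor is less than $2$
whenever $\theta<\frac58$.
\end{corollary}

\paragraph{What is not proved.}
The natural goals are connectivity $k-2$ for every odd $k$ and, beyond that, the
conjectured $k-1$ for every $k$. We fall short of both. The first remains open for odd
$k\ge7$, and the second for all $k\ge4$. Remark~\ref{barrier} explains why our method stops
at $k=5$.

\subsection{Technical contributions and overview}
The algorithms of~\cite{HKZ,NC,KS,Nut} use iterative relaxation. The uncrossing argument
in~\cite{KS,Nut} needs $k$ to be even, so for odd $k$ these algorithms run with $k-1$ and
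gain no connectivity from the last unit of the fractional solution. We spend that unit on a
parity correction.

If edges could be used repeatedly, Theorem~\ref{general} would follow from a classical
calculation, in the spirit of Christofides~\cite{Chr}, Wolsey~\cite{Wol}, and Frederickson
and J\'aJ\'a~\cite{FJ}. Let $x$ be fractionally $k$-edge connected, where $k=2j+1$. The
vector $\frac{2j}{k}x$ pays for $j$ spanning trees. The remaining $\frac1kx$ pays for a
join that makes one of the trees Eulerian, and hence $2$-edge connected. The difficulty is
that the join may reuse edges of the trees, and no budget is left to replace them.

Fu, Klein, and Koh~\cite{FKK} overcome this for one tree. They charge the join, for each
tree edge that it uses, the cost of the cheapest other edge in the fundamental cut of that
edge. They then show that the minimum spanning tree is cheap enough to absorb the
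surcharge. This repricing idea is theirs, and our algorithm is built on it. We add two
observations.
\begin{itemize}
\item In a union of $j$ disjoint spanning trees, every edge lies in \emph{at most one} cut
of size $j$, and the edges that can replace it in the packing are exactly the unused edges
of that cut (Lemma~\ref{critical}). So each such edge has a single well-defined new price.
\item A cheapest packing \emph{remains cheapest after all of these prices are raised at
once} (Lemma~\ref{lift}). The classical calculation can therefore be carried out entirely
with the new prices. The packing contains every repriced edge, whereas $x$ contains each to
an extent of at most $1$, so returning to the original prices can only help. This takes the
place of the analysis in~\cite{FKK} of a sequence of exchanges applied to a random tree.
\end{itemize}

\subsection{Other related work}
Kumar and Swamy~\cite{KS} and Nutov~\cite{Nut} also obtain connectivity $k-1$ at cost
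$1.5\cdot\LP_k$. Applying this with $k=4$, and using $\LP_4\le\frac45\LP_5$, gives a
$3$-edge connected subgraph of cost at most $1.2\cdot\LP_5$; Theorem~\ref{main} lowers this
factor to $1$. For unit costs, connectivity $k-2$ at cost $\LP_k$ is already known for all
$k$, from the work of Gabow, Goemans, Tardos, and Williamson~\cite{GGTW} and Gabow and
Gallagher~\cite{GG}; see the discussion in~\cite{KS,Nut}. The content of
Theorem~\ref{main} thus lies in handling general costs while using each edge at most once.

\section{Preliminaries and notation}\label{prelim}
Let $n=|V|\ge2$. A \emph{cut} is a set $\emptyset\ne S\subsetneq V$, and we identify $S$
with $V-S$. We write $\delta(S)$ for the set of edges with exactly one end in $S$, and
$\delta_Z(S)=\delta(S)\cap Z$ for $Z\subseteq E$. For a partition $\Pc$ of $V$, the set
$\delta(\Pc)$ consists of the edges joining different parts. For $w,x\in\mathbb R^E$, let
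$w(Z)=\sum_{e\in Z}w_e$ and $w(x)=\sum_{e\in E}w_ex_e$.

\paragraph{Tree packings.}
A \emph{$j$-base} is a union of $j$ edge-disjoint spanning trees. If $G$ has a $j$-base,
then its $j$-bases are the bases of a matroid, namely the union of $j$ copies of the
graphic matroid~\cite[Chapters 42 and 51]{Sch}. A minimum-cost $j$-base, together with its
partition into trees, can be computed in polynomial time~\cite{RT}. We use the usual
optimality criterion for matroid bases~\cite[Chapter 40]{Sch}.

\begin{fact}\label{exchange}
A $j$-base $B$ has minimum $w$-cost if and only if $w_e\le w_f$ for all $e\in B$ and
$f\in E-B$ such that $B-e+f$ is a $j$-base.
\end{fact}

The next lemma is standard. We derive it in Appendix~\ref{app} for completeness.

\begin{lemma}\label{packing}
Let $x$ be fractionally $k$-edge connected, where $k\ge2j$, and let $w\in\mathbb R_+^E$.
Then $G$ has a $j$-base of $w$-cost at most $\frac{2j}{k}\,w(x)$.
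\end{lemma}

\paragraph{Joins.}
For $O\subseteq V$ of even size, an \emph{$O$-join} is an edge set whose odd-degree nodes
are exactly the nodes of $O$. If $R$ is an $O$-join, then summing degrees over $S$ gives
\begin{equation}\label{parity}
|\delta_R(S)|\equiv|S\cap O|\pmod 2\qquad\text{for all }S\subseteq V.
\end{equation}

\begin{fact}[Edmonds and Johnson~\cite{EJ}]\label{join}
Let $w,u\in\mathbb R_+^E$, and suppose that $u(\delta(S))\ge1$ whenever $|S\cap O|$ is odd.
Then $G$ has an $O$-join of $w$-cost at most $w(u)$. A minimum-cost $O$-join can be
computed in polynomial time.
\end{fact}

\section{Algorithm for \ecss{(2j+1)}}\label{alg}
Throughout this section, $k=2j+1$, and $x$ is an optimal solution to \eqref{lp}. The vector
$x$ appears only in the analysis.

\paragraph{An overview.}
We start from a cheapest $j$-base $B$. Every cut contains at least $j$ edges of $B$, so
only the following cuts need another edge.

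\begin{definition}
A cut $S$ is \emph{critical} for $B$ if $|\delta_B(S)|=j$. An edge of $B$ is
\emph{critical} if it lies in $\delta(S)$ for some critical cut $S$.
\end{definition}

A single join meets all the critical cuts. However, it may meet one of them in an edge that
already belongs to $B$. In that case we buy instead the cheapest edge of the cut outside
$B$. The join is computed under prices $\hc$ that anticipate these substitutions.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1.}\\
\textbf{Input:} $G=(V,E)$, costs $c\ge0$, and $j\ge1$.\qquad
\textbf{Output:} $H\subseteq E$.
\begin{enumerate}
\item Compute a $j$-base $B=T_1\cup\dots\cup T_j$ of minimum $c$-cost.
\item For each critical cut $S$, choose a cheapest edge $f_S\in\delta(S)-B$, and set
$\phi(e)=f_S$ for every $e\in\delta_B(S)$. Set $\phi(e)=e$ for all other edges of $G$.
\item Set $\hc_e=c_{\phi(e)}$ for all $e\in E$.
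\item Let $O$ be the set of odd-degree nodes of $T_1$. Compute an $O$-join $R$ in $G$ of
minimum $\hc$-cost.
\item Return $H=B\cup\{\phi(e):e\in R\}$.
\end{enumerate}
\end{minipage}}
\end{center}

\paragraph{Analysis.}
We first describe the critical cuts. Part (b) below shows that step 2 assigns each edge
only one value $\phi(e)$.

\begin{lemma}[{\bf Critical cuts}]\label{critical}
Let $S$ be a critical cut, and let $e\in\delta_B(S)$.
\begin{enumerate}
\item[(a)] Each tree $T_i$ has exactly one edge in $\delta(S)$, and $|S\cap O|$ is odd.
\item[(b)] $S$ is the only critical cut containing $e$.
\item[(c)] For $f\in E-B$, the set $B-e+f$ is a $j$-base if and only if $f\in\delta(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $j$ trees are edge-disjoint, and each has an edge in $\delta(S)$. As $|\delta_B(S)|=j$,
each has exactly one. The tree $T_1$ is itself an $O$-join, so \eqref{parity} shows that
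$|S\cap O|$ is odd. This proves (a).

Let $T_i$ be the tree containing $e$. By (a), no edge of $T_i-e$ lies in $\delta(S)$. The
forest $T_i-e$ has two components, so they must be $S$ and $V-S$. Thus $e$ determines the
cut, which proves (b).

For (c), suppose first that $f\in\delta(S)$. Then $f$ joins the two components of $T_i-e$,
so $T_i-e+f$ is a spanning tree. It is disjoint from the other trees because $f\notin B$.
Hence $B-e+f$ is a $j$-base. If instead $f\notin\delta(S)$, then $B-e+f$ has only $j-1$
edges in $\delta(S)$, and so cannot contain $j$ disjoint spanning trees.
\end{proof}

The next lemma carries the cost analysis.

\begin{lemma}[{\bf Raising the prices preserves optimality}]\label{lift}
We have $\hc_e\ge c_e$ for all $e\in B$, and $\hc_e=c_e$ for all $e\in E-B$. Moreover, $B$
is a $j$-base of minimum $\hc$-cost.
\end{lemma}

\begin{proof}
Only critical edges change price, and they all lie in $B$. Let $e$ be a critical edge, with
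critical cut $S$. By Lemma~\ref{critical}(c), $B-e+f_S$ is a $j$-base. Since $B$ has
minimum $c$-cost, we get $c_e\le c_{f_S}=\hc_e$.

For the last claim, we check the criterion of Fact~\ref{exchange} for $\hc$. Let $e\in B$
and $f\in E-B$ be such that $B-e+f$ is a $j$-base, and recall that $\hc_f=c_f$. If $e$ is
not critical, then $\hc_e=c_e\le c_f$, because $B$ has minimum $c$-cost. If $e$ is
critical, with critical cut $S$, then $f\in\delta(S)-B$ by Lemma~\ref{critical}(c). The
choice of $f_S$ now gives $\hc_e=c_{f_S}\le c_f$. In both cases $\hc_e\le\hc_f$.
\end{proof}

\begin{lemma}\label{conn}
The subgraph $H$ is $(j+1)$-edge connected.
\end{lemma}

\begin{proof}
A cut that is not critical already contains at least $j+1$ edges of $B$. Let $S$ be
critical. By Lemma~\ref{critical}(a) and \eqref{parity}, there is an edge
$e\in R\cap\delta(S)$. If $e\notin B$, then $\phi(e)=e$. If $e\in B$, then $\phi(e)=f_S$,
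by Lemma~\ref{critical}(b). Either way, $\phi(e)$ is an edge of $H$ in $\delta(S)-B$, so
$|\delta_H(S)|\ge j+1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
We first check that the algorithm is well defined. A $j$-base exists by
Lemma~\ref{packing}. Every cut satisfies $|\delta(S)|\ge x(\delta(S))\ge 2j+1>j$, so the
set $\delta(S)-B$ in step 2 is nonempty. An $O$-join exists, since $T_1$ is one.

By Lemma~\ref{critical}(a), every critical cut is one of the $n-1$ fundamental cuts of
$T_1$. So step 2 takes polynomial time, as do steps 1 and 4 by the results quoted in
Section~\ref{prelim}. Lemma~\ref{conn} gives the connectivity guarantee.

It remains to bound the cost. Let $D=\sum_{e\in B}(\hc_e-c_e)$ be the total increase in
price. Step 5 gives
\begin{equation}\label{eq1}
c(H)\le c(B)+\sum_{e\in R}c_{\phi(e)}=\hc(B)-D+\hc(R).
\end{equation}
By Lemma~\ref{lift}, $B$ has minimum $\hc$-cost, so we may apply Lemma~\ref{packing} with
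$w=\hc$ to bound $\hc(B)$. We may also apply Fact~\ref{join} with $w=\hc$ and $u=x/k$ to
bound $\hc(R)$. This yields
\begin{equation}\label{eq2}
\hc(B)+\hc(R)\le\frac{2j}{k}\,\hc(x)+\frac1k\,\hc(x)=\hc(x).
\end{equation}
Finally, $\hc-c$ is nonnegative and vanishes outside $B$, and $x_e\le1$ for all $e$.
Therefore
\begin{equation}\label{eq3}
\hc(x)=c(x)+\sum_{e\in B}(\hc_e-c_e)\,x_e\le c(x)+D.
\end{equation}
Combining \eqref{eq1}--\eqref{eq3}, we obtain $c(H)\le c(x)=\LP_{2j+1}$. This proves
Theorem~\ref{general}, and taking $j=2$ proves Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{barrier}
For a larger odd $k$, it is tempting to replace $B$ by the $(k-3)$-edge connected subgraph
that~\cite{KS} obtains from $\frac{k-1}{k}x$, and again spend $\frac1kx$ on a join. Our
argument would then need a set $O$ with $|S\cap O|$ odd for every cut $S$ of size $k-3$.
Such a set need not exist. In a triangle with $(k-3)/2$ parallel edges on each side, all
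three cuts have size $k-3$, but an even set $O$ cannot contain all three nodes. For $k=5$,
two disjoint spanning trees exclude this configuration. For $k\ge7$, even $(k-1)/2$
disjoint spanning trees do not: the triangle with doubled edges contains three. A second
obstacle is that Lemma~\ref{lift} relies on matroid exchange, for which we know no
counterpart in that setting.
\end{remark}

\section{Consequences for $3$-edge connectivity}\label{cons}

\begin{proof}[Proof of Corollary~\ref{convex}]
Let $x$ be fractionally $5$-edge connected. By the separation theorem, it suffices to show
that for every $w\in\mathbb R^E$, some $3$-edge connected spanning subgraph has $w$-cost at
most $w(x)$. Let $N=\{e:w_e<0\}$, and let $H$ be given by Theorem~\ref{main} for the costs
$c_e=\max\{w_e,0\}$. Then $H\cup N$ is $3$-edge connected. Since $x\le1$, we have
\[
w(H\cup N)=c(H)+w(N)\le c(x)+\sum_{e\in N}w_ex_e=w(x).\qedhere
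\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{three}]
Let $\alpha=\max\bigl\{\frac53,\frac1{3-4\theta}\bigr\}$ and $x'_e=\min\{1,\alpha x_e\}$.
We have $c(x')\le\alpha\,c(x)$, so by Theorem~\ref{main} it is enough to show that $x'$ is
fractionally $5$-edge connected.

Fix a cut $S$, and let $r$ be the number of edges of $\delta(S)$ with $x'_e=1$. If $r\ge5$,
we are done. Otherwise, the remaining edges of $\delta(S)$ have total $x$-value at least
$3-r\theta$, so
\[
x'\bigl(\delta(S)\bigr)\ge r+\alpha(3-r\theta).
\]
The right-hand side is affine in $r$. By the choice of $\alpha$, it is at least $5$ at
$r=0$ and at $r=4$. Hence it is at least $5$ for all $0\le r\le4$.
\end{proof}

\begin{remark}
Let $\lambda^*$ be the infimum of the real numbers $\lambda$ such that every fractionally
$\lambda$-edge connected vector can be rounded to a $3$-edge connected subgraph of no
greater cost. The theorem of~\cite{KS} gives $\lambda^*\le6$, and Theorem~\ref{main} gives
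$\lambda^*\le5$.

On the other hand, $\lambda^*\ge4$. Take a cycle on $n$ nodes with every edge doubled, and
unit costs. For $\lambda<4$, the vector with all entries $\lambda/4$ is fractionally
$\lambda$-edge connected and costs $\lambda n/2$. A $3$-edge connected subgraph can omit at
most one edge, so it costs at least $2n-1$, which is larger when $n$ is large. The
conjecture for $k=4$ asserts that $\lambda=4$ suffices.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Chr} N.~Christofides. Worst-case analysis of a new heuristic for the travelling
salesman problem. Report 388, GSIA, Carnegie Mellon University, 1976.
\bibitem{EJ} J.~Edmonds and E.~L. Johnson. Matching, Euler tours and the Chinese postman.
\emph{Math. Programming}, 5:88--124, 1973.
\bibitem{FJ} G.~N. Frederickson and J.~J\'aJ\'a. On the relationship between the
biconnectivity augmentation and traveling salesman problems. \emph{Theoret. Comput. Sci.},
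19:189--201, 1982.
\bibitem{FKK} C.-H. Fu, N.~Klein, and Z.~K. Koh. From fractional 3-edge-connectivity to
2-edge-connectivity. arXiv:2612.04536, 2026.
\bibitem{GG} H.~N. Gabow and S.~Gallagher. Iterated rounding algorithms for the smallest
$k$-edge connected spanning subgraph. \emph{SIAM J. Comput.}, 41:61--103, 2012.
\bibitem{GGTW} H.~N. Gabow, M.~X. Goemans, \'E.~Tardos, and D.~P. Williamson. Approximating
the smallest $k$-edge connected spanning subgraph by LP-rounding. \emph{Networks},
53:345--357, 2009.
\bibitem{HKZ} D.~E. Hershkowitz, N.~Klein, and R.~Zenklusen. Ghost value augmentation for
$k$-edge-connectivity. In \emph{Proc. STOC}, 2024.
\bibitem{Jain} K.~Jain. A factor 2 approximation algorithm for the generalized Steiner
network problem. \emph{Combinatorica}, 21:39--60, 2001.
\bibitem{KV} S.~Khuller and U.~Vishkin. Biconnectivity approximations and graph carvings.
\emph{J. ACM}, 41:214--235, 1994.
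\bibitem{KS} N.~Kumar and C.~Swamy. Almost tight additive guarantees for
$k$-edge-connectivity. In \emph{Proc. FOCS}, pages 205--219, 2025. arXiv:2506.20906.
\bibitem{Nut} Z.~Nutov. Improved bicriteria approximation for $k$-edge-connectivity.
arXiv:2507.10125, 2025.
\bibitem{NC} Z.~Nutov and R.~Cohen. Bicriteria approximation for $k$-edge-connectivity. In
\emph{Proc. ESA}, 2025. arXiv:2507.03786.
\bibitem{Pri} D.~Pritchard. $k$-edge-connectivity: approximation and LP relaxation. In
\emph{Proc. WAOA}, pages 225--236, 2010.
\bibitem{RT} J.~Roskind and R.~E. Tarjan. A note on finding minimum-cost edge-disjoint
spanning trees. \emph{Math. Oper. Res.}, 10:701--708, 1985.
\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.
\bibitem{Wol} L.~A. Wolsey. Heuristic analysis, linear programming and branch and bound.
\emph{Math. Programming Study}, 13:121--134, 1980.
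\end{thebibliography}

\appendix
\section{Proof omitted from Section~\ref{prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{packing}]
We use two classical results. First, by the matroid union theorem of Edmonds and
Nash-Williams~\cite[Chapters 42 and 51]{Sch}, the union of $j$ copies of the graphic
matroid has rank function
\[
r(A)=\min_{\Pc}\Bigl(|A\cap\delta(\Pc)|+j\bigl(n-|\Pc|\bigr)\Bigr),
\]
where $\Pc$ ranges over the partitions of $V$. Second, by a theorem of
Edmonds~\cite[Chapter 40]{Sch}, the convex hull of the spanning sets of a matroid with rank
function $r$ is
\[
\bigl\{y\in[0,1]^E:\ y(U)\ge r(E)-r(E-U)\ \text{ for all }U\subseteq E\bigr\}.
\]

Let $y=\frac{2j}{k}x$, so that $y\in[0,1]^E$. If $|\Pc|\ge2$, then summing the cut
constraints over the parts gives $x(\delta(\Pc))\ge k|\Pc|/2$. Hence
$y(\delta(\Pc))\ge j(|\Pc|-1)$, and this also holds when $|\Pc|=1$.

Given $U\subseteq E$, let $\Pc$ attain the minimum in the formula for $r(E-U)$. Using
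$0\le y\le1$, we get
\[
y(U)\ \ge\ y\bigl(\delta(\Pc)\bigr)-|\delta(\Pc)-U|
\ \ge\ j\bigl(|\Pc|-1\bigr)-|\delta(\Pc)-U|\ =\ j(n-1)-r(E-U).
\]
Taking $U=\emptyset$ shows that $r(E)=j(n-1)$, so the bases of the matroid are the
$j$-bases. The displayed inequality then shows that $y$ is a convex combination of sets
that each contain a $j$-base. One of these sets has $w$-cost at most $w(y)$. Since
$w\ge0$, so does any $j$-base that it contains.
\end{proof}

\end{document}
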